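\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\Cone}{\mathcal C}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Green operators for spacetimes with Zygmund regularity in one timelike direction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we construct advanced and retarded Green operators for the Klein--Gordon operator on globally hyperbolic spacetimes whose metric is of Zygmund class along one timelike vector field. The metric may be nowhere differentiable in time and only bounded and measurable in space. The operators are unique, causally supported and adjoint to each other, and they map $H^{-1/2}_c$ to $H^{1/2}_{loc}$, so that no derivatives are lost. We also give a Galerkin formula for them. Examples show that neither the Zygmund modulus nor the exponent $1/2$ can be improved.
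\end{abstract}

\section{Introduction}

On a smooth globally hyperbolic spacetime the wave operator has unique advanced and retarded Green operators, and the quantisation of the scalar field is built on them \cite{bar}. Interfaces, shocks and impulsive waves lead to metrics that are not smooth, and so does the Cauchy problem for Einstein's equations. One would therefore like to know how much regularity these operators need.

Sanchez Sanchez and Vickers \cite{sv} constructed them for $C^{1,1}$ metrics on $(0,T)\times\Sigma$ with $\Sigma$ compact. H\"ormann, Sanchez Sanchez, Spreitzer and Vickers \cite{hssv} extended this to all globally hyperbolic $C^{1,1}$ spacetimes. The Cauchy problem for Lipschitz metrics is discussed in \cite[\S2.1]{cg}. Derezi\'nski and Siemssen \cite{ds} obtain propagators for continuous metrics under global assumptions that include absolute continuity in time. All these works rest on the energy estimate, which tolerates rough dependence on space \cite{hs} but differentiates the metric in time.

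Without that derivative, estimates with no loss are known for the operator $\partial_t^2-\partial_i(a^{ij}\partial_j)$ under Zygmund conditions. Tarama \cite{tarama} treated coefficients depending only on $t$. The closest result to ours is due to Colombini, Del Santo, Fanelli and M\'etivier \cite{cdfm}, who proved well-posedness in $H^{1/2}\times H^{-1/2}$ for coefficients that are Zygmund in all variables. Coefficients that are Zygmund in $t$ and Lipschitz in $x$ are treated in \cite{cdf}. For general operators with coefficients log-Lipschitz in all variables there is a local theory with loss of derivatives \cite{cm}.

We show that the Zygmund condition is needed in one timelike direction only, with no continuity in the others. The result (Theorem \ref{main}) is global, and allows any lapse and shift and non-compact Cauchy surfaces. It contains the $C^{1,1}$ and Lipschitz cases, and carries out the relaxation suggested at the end of Section 2 of \cite{sv}. Our estimates are integrated in time, whereas those of \cite{cdfm} hold at each time. Our hypothesis and that of \cite{ds} do not imply each other.

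The main idea is to replace the energy multiplier $\partial_tu$ by a regularised Hilbert transform of $u$ in time. The term containing $\partial_tg$ then becomes a commutator, which the Zygmund norm controls separately at each point of space. For parabolic equations the Hilbert transform was used as a multiplier by Kaplan \cite{kaplan}, and was combined with commutator estimates in time by Auscher and Egert \cite{ae}. For static coefficients our positivity reduces to the Laplace domain coercivity of Bamberger and Ha Duong \cite{bh}.

In Section 2 we describe the setting and prove generalised hyperbolicity. In Section 3 we obtain the Green operators and the causal propagator. In Section 4 we give the Galerkin formula, and in Section 5 we show that the results are sharp.

\section{Preliminaries}

\subsection{The general setting}

Let $M$ be a smooth connected manifold of dimension $1+n\ge2$ with a smooth vector field $X$. Let $g$ be a measurable Lorentzian metric of signature $(+,-,\dots,-)$. We assume that $g_{ab}$ and $g^{ab}$ are locally bounded, and that $g(X,X)$ is locally bounded below by positive constants. Indices $a,b$ run from $0$ to $n$ and $i,j$ from $1$ to $n$. A chart $(t,x)$ is \emph{adapted} if $X=\partial_t$. Locally, two adapted charts differ by a map
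\begin{equation}\label{trans}
(t,x)\mapsto(t+\phi(x),y(x)).
\end{equation}

The Zygmund space $Z(\R^d)$ has the norm
\[
\|a\|_Z=\|a\|_\infty+\sup_{h\ne0}|h|^{-1}\|a(\cdot+h)+a(\cdot-h)-2a\|_\infty .
\]
We use the following standard facts \cite{triebel,bcd}. The space $Z$ contains the bounded Lipschitz functions and embeds in $C^{0,\alpha}$ for all $\alpha<1$. It is stable under products, under composition with smooth functions and, locally, under diffeomorphisms. Functions in $C^{0,\alpha}$ with $\alpha>1/2$ are bounded multipliers on $H^{\pm1/2}$.

\begin{Definition}
The metric is \emph{Zygmund along $X$} if, for every adapted chart and every test function $\chi$ in it,
\[
\esssup_x\|(\chi g_{ab})(\cdot,x)\|_{Z(\R)}<\infty .
\]
It is \emph{Lipschitz along $X$} if $\mathcal L_Xg$ is locally bounded.
\end{Definition}

An example is $dt^2-\exp\big(\sum_{k\ge1}2^{-k}\cos(2^kt+\phi_k(x))\big)|dx|^2$ with arbitrary measurable phases $\phi_k$.

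From now on until Section 5, $g$ is Zygmund along $X$. We fix a real potential $V\in L^\infty_{loc}(M)$ and work with the density valued operator $Pu=(\square_gu+Vu)\nu_g$. In a chart,
\begin{equation}\label{P}
Pu=\partial_a(A^{ab}\partial_bu)+\mu u,\qquad A^{ab}=\sqrt{|g|}\,g^{ab},\quad \mu=\sqrt{|g|}\,V.
\end{equation}
Sources are thus densities, and a function $f$ is identified with $f\nu_g$.

\medskip\noindent\textbf{Causal structure.} Let $\Gamma_p$ be the set of $\xi\in T_p^*M$ with $\xi(X)>0$ such that $g^{ab}\xi_a\xi_b$ has a positive essential lower bound near $p$. Here $\xi$ is extended with constant components in any chart. The set $\Gamma\subset T^*M$ is open and its fibres are convex cones. Put
\[
\Cone_p=\{v\in T_pM:\xi(v)\ge0\text{ for all }\xi\in\Gamma_p\}.
\]
A Lipschitz curve is future directed causal if its tangent lies in $\Cone$ almost everywhere, and this defines $J^\pm$. For continuous $g$ these are the usual notions.

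We call $(M,g)$ \emph{globally hyperbolic} if there are a smooth function $\T$ and a complete Riemannian metric $h$ with
\begin{equation}\label{steep}
d\T(v)\ge|v|_h\qquad\text{for all }v\in\Cone .
\end{equation}
By \cite[Theorem 3]{bs} this is equivalent to the usual definition: no $\Cone_p$ is all of $T_pM$, closed causal curves are constant, and $J^+(K)\cap J^-(K')$ is compact for compact $K,K'$. We need four elementary properties of such spacetimes.

\begin{enumerate}
\item[(C1)] A Lipschitz curve $c$ is future directed causal if and only if, in charts, $\xi\cdot c$ is non-decreasing on each compact arc along which the constant covector $\xi$ lies in $\Gamma$. Since $\Gamma$ is open, uniform limits of equi-Lipschitz causal curves are causal.
\item[(C2)] By (\ref{steep}), the $h$-length of a causal curve is at most the change of $\T$ along it. By (C1) and the Arzel\`a--Ascoli theorem, $J^\pm(K)\cap\{\pm\T\le T\}$ is compact when $K$ is.
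\item[(C3)] If $\xi\in\Gamma_p$ and $\eta\ge0$ on $\Cone_p$, then $\xi+\eta\in\Gamma_p$. Indeed $\eta\in\overline{\Gamma_p}$ by the bipolar theorem.
\item[(C4)] Call an adapted chart centred at $p$ \emph{good} if $dt\in\Gamma_p$. Good charts exist, by (\ref{trans}) and because $\Gamma_p\neq\emptyset$. On a small ball about $p$ in a good chart we have $dt\in\Gamma$ and $|v|\le\kappa\,dt(v)$ for $v\in\Cone$, and almost everywhere
\begin{equation}\label{pos}
A^{00}\ge\theta,\qquad -A^{ij}\xi_i\xi_j\ge\theta|\xi|^2,
\end{equation}
with constants $\kappa,\theta>0$. The second inequality holds because $X$ is uniformly timelike.
\end{enumerate}
In a good chart we extend the coefficients from a smaller ball to $\R^{1+n}$, using $\chi A+(1-\chi)\,\mathrm{diag}(1,-1,\dots,-1)$ and $\chi\mu$ with a cut-off $0\le\chi\le1$. This preserves (\ref{pos}) if $\theta\le1$.

\medskip\noindent\textbf{Notation.} Functions are real valued, $(\cdot,\cdot)$ is the inner product of $L^2(\R^{1+n})$, and $\langle\tau\rangle=(1+|\tau|^2)^{1/2}$. Let $\Lambda=(1-\partial_t^2)^{1/2}$ and $Y^s=\Lambda^{-s}L^2=L^2(\R^n_x;H^s(\R_t))$. Solutions will lie in
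\[
\W=\{u:\ u,\partial_au\in Y^{-1/2}\},\qquad
\|u\|_\W^2=\|\Lambda^{1/2}u\|_{L^2}^2+\sum_i\|\Lambda^{-1/2}\partial_iu\|_{L^2}^2 .
\]
In the Fourier variable $\zeta=(\tau,\xi)$ the squared norm has the weight $\varpi(\zeta)=\langle\zeta\rangle^2/\langle\tau\rangle$. The dual $\W'$ consists of the distributions $f_0+\partial_af^a$ with $f_0\in Y^{-1/2}$ and $f^a\in Y^{1/2}$. We also use $\F=\Lambda^{-1/2}\W'$, for which $f_0\in L^2$ and $f^a\in Y^1$. We have
\begin{equation}\label{emb}
H^1=\Lambda^{-1/2}\W\subset\W\subset H^{1/2},\qquad H^{-1/2}\subset\W',\qquad L^2\subset\F\subset\W'.
\end{equation}

Test functions are dense in these spaces, and smooth functions that are bounded with all their derivatives multiply them. They are locally invariant under (\ref{trans}), because $H^s(\R)$ is translation invariant. They therefore have local and compactly supported versions on $M$, marked by the subscripts $loc$ and $c$.

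Multiplication by $A^{ab}$ is bounded on $Y^{\pm1/2}$, as one sees for each fixed $x$. Hence (\ref{P}) defines a distribution for every $u\in\W_{loc}$. By density it does not depend on the adapted chart. For smooth $\chi$,
\begin{equation}\label{cut}
[P,\chi]u=\partial_a\big(A^{ab}(\partial_b\chi)u\big)+A^{ab}\partial_a\chi\,\partial_bu ,
\end{equation}
so $[P,\chi]:\W_{loc}\to\W'_{loc}$ is continuous. Finally we set $\V_c=\{u\in\W_c:Pu\in\W'_c\}$. This space contains the test functions $D(M)$.

\subsection{Generalised hyperbolicity}

The following definition adapts that of \cite{sv}, which goes back to Clarke \cite{clarke}. As in \cite{bar,sv}, ``advanced'' refers to support in the future.

\begin{Definition}
An \emph{advanced weak solution} with source $f\in\W'_c$ is a solution $u\in\W_{loc}$ of $Pu=f$ such that $\T$ is bounded below on $\supp u$. The spacetime satisfies \emph{generalised hyperbolicity} if the following statements and their time reverses hold.
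\begin{enumerate}
\item Each $f\in\W'_c$ has exactly one advanced weak solution $u$.
\item The map $f\mapsto u$ is continuous from $\W'_c$ to $\W_{loc}$.
\item $\supp u\subset J^+(\supp f)$.
\end{enumerate}
\end{Definition}

We establish this in three theorems. The first concerns $\R^{1+n}$. Write $P_\lambda=e^{-\lambda t}Pe^{\lambda t}$.

\begin{Theorem}\label{local}
Let $P$ have the form (\ref{P}) on $\R^{1+n}$, where $A^{ab}=A^{ba}$ satisfies (\ref{pos}), $\esssup_x\|A^{ab}(\cdot,x)\|_Z<\infty$ and $\mu\in L^\infty$. Then there is $\lambda_0\ge1$ with the following properties.
\begin{enumerate}
\item[(a)] For $\lambda\ge\lambda_0$ and $f\in\W'$ there is exactly one $v\in\W$ with $P_\lambda v=f$, and $\|v\|_\W\le(2/\theta)\|f\|_{\W'}$.
\item[(b)] For $f\in\W'_c$ the solution $Gf=e^{\lambda t}P_\lambda^{-1}e^{-\lambda t}f$ of $Pu=f$ does not depend on $\lambda\ge\lambda_0$. It vanishes for $t<t_0$ if $f$ does. Moreover $GPu=u$ for $u\in\V_c$.
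\item[(c)] If $\partial_tA^{ab}\in L^\infty$, then $G:\F_c\to H^1_{loc}$ is continuous.
\end{enumerate}
\end{Theorem}

The proof needs a commutator estimate. Let $\Delta_k=\varphi_k(D)$, $k\ge0$, be a standard radial Littlewood--Paley decomposition on $\R^d$. Thus $\varphi_0$ is supported in $|\tau|\le2$, and $\varphi_k$ in $2^{k-1}\le|\tau|\le2^{k+1}$ for $k\ge1$. Put $a_{\le k}=\sum_{l\le k}\Delta_la$ and
\[
|a|_*=\|\nabla\Delta_0a\|_\infty+\sup_{k\ge1}2^k\|\Delta_ka\|_\infty .
\]
For $k\geq1$ the kernel of $\Delta_k$ is even with integral zero, so $\Delta_ka$ is an integral of second differences of $a$. Similarly $\nabla\Delta_0a$ is an integral of first differences. Since $Z\subset C^{0,1/2}$, this gives
\begin{equation}\label{small}
|a(\cdot/\lambda)|_*\le C\lambda^{-1/2}\|a\|_Z\qquad(\lambda\ge1).
\end{equation}

\begin{Lemma}\label{comm}
Let $m\in C^\infty(\R^d)$ satisfy $|m|\le C_0$ and
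\begin{equation}\label{symb}
|\partial^\beta m(\tau)|\le \frac{C_0\langle\tau\rangle^{-|\beta|}}{\log(2+|\tau|)},\qquad1\le|\beta|\le d+2 .
\end{equation}
Then $\|[m(D),a]\|_{H^{-1/2}\to H^{1/2}}\le C_dC_0|a|_*$ for all $a\in Z(\R^d)$.
\end{Lemma}

For the Hilbert transform, estimates of this kind belong to the theory of paracommutators \cite{jp}. We give a direct proof.

\begin{proof}
Summing over dyadic blocks and using Bernstein's inequality, we have
\[
\|a-a_{\le k}\|_\infty\le2^{-k}|a|_*,\qquad\|\nabla a_{\le k}\|_\infty\le C(k+1)|a|_* .
\]
We claim that
\begin{equation}\label{block}
\|\Delta_j[m(D),a]\Delta_k\|_{L^2\to L^2}\le CC_0\,2^{-l}|a|_*,\qquad l=\max(j,k).
\end{equation}
If $|j-k|\ge4$, then $\Delta_j\,a_{\le l-4}\,\Delta_k=0$ by the frequency supports. We may then replace $a$ by $a-a_{\le l-4}$, and (\ref{block}) follows.

If $|j-k|\le3$, put $b=a_{\le\max(k-4,0)}$. The contribution of $a-b$ again satisfies (\ref{block}). For $\tau\in\supp\varphi_k$ and $\sigma\in\supp\hat b$ we have
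\[
m(\tau+\sigma)-m(\tau)=\int_0^1\sigma\cdot(\tilde\varphi_k\nabla m)(\tau+r\sigma)\,dr .
\]
Here $\tilde\varphi_k$ is a dyadic annular cut-off equal to $1$ on $2^{k-2}\le|\tau|\le2^{k+2}$ if $k\ge4$, and a fixed cut-off equal to $1$ on $|\tau|\le20$ if $k\le3$. Let $K_k$ be the inverse Fourier transform of $\tilde\varphi_k\nabla m$. Rescaling and (\ref{symb}) give $\|K_k\|_{L^1}\le CC_02^{-k}/(k+1)$. For $w$ in the range of $\Delta_k$, Fourier inversion gives
\[
[m(D),b]w(z)=-i\int_0^1\!\!\int K_k(y)\cdot\nabla b(z-ry)\,w(z-y)\,dy\,dr .
\]
(One first replaces $b$ by $b\,\psi(\epsilon\,\cdot)$, with $\hat\psi\in C_c^\infty$ and $\psi(0)=1$, and then lets $\epsilon\to0$.) The $L^2$ norm of this expression is at most $\|K_k\|_{L^1}\|\nabla b\|_\infty\|w\|_{L^2}$. The factors $k+1$ cancel, which proves (\ref{block}).

Finally $2^{j/2}2^{-l}2^{k/2}=2^{-|j-k|/2}$, so Schur's test completes the proof.
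\end{proof}

The lemma applies to $\langle\tau\rangle^{-1/2}$ and, when $d=1$, to $i\tau/\langle\tau\rangle$. It also applies, uniformly in $N\ge1$, to the logarithmic cut-offs
\begin{equation}\label{Pi}
\Pi_N=\chi_0(N^{-1}\log\langle D\rangle),
\end{equation}
where $\chi_0\in C_c^\infty(-2,2)$, $0\le\chi_0\le1$ and $\chi_0=1$ on $[0,1]$. Indeed the derivatives of this symbol are $O(N^{-1}\langle\tau\rangle^{-|\beta|})$ and vanish unless $\log\langle\tau\rangle\le2N$. Unless we say otherwise, $\Pi_N$ acts in $t$ alone.

\begin{proof}[Proof of Theorem \ref{local}]
\emph{Step 1: scaling.} Put $\tilde v=v(\cdot/\lambda)$ and $\tilde f=\lambda^{-2}f(\cdot/\lambda)$. The equation $P_\lambda v=f$ becomes $\tilde P_1\tilde v=\tilde f$, where $\tilde P$ has the coefficients $A^{ab}(\cdot/\lambda)$ and $\lambda^{-2}\mu(\cdot/\lambda)$. Since $\lambda^2\varpi(\zeta/\lambda)\ge\varpi(\zeta)$,
\[
\|\tilde v\|_\W^2\ge\lambda^{n-1}\|v\|_\W^2,\qquad\|\tilde f\|_{\W'}^2\le\lambda^{n-1}\|f\|_{\W'}^2 .
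\]
By (\ref{small}) it is therefore enough to prove (a) when $\lambda=1$ and
\[
\delta=\max_{a,b}\esssup_x|A^{ab}(\cdot,x)|_*+\|\mu\|_\infty
\]
is small in terms of $\theta$ and $n$.

\emph{Step 2: coercivity.} Let $D_0=1+\partial_t$ and $D_i=\partial_i$, so that $P_1=D_aA^{ab}D_b+\mu$. Our multiplier is
\[
U=D_0\Lambda^{-1}=\Lambda^{-1}+\mathsf H,\qquad\mathsf H=\partial_t\Lambda^{-1}.
\]
It is unitary on $\W$ and on every $H^s$, and $\mathsf H$ is skew-adjoint. For $v\in H^1$ put $w_a=D_av$ and $z_a=\Lambda^{-1/2}w_a$, so that $\sum_a\|z_a\|_{L^2}^2=\|v\|_\W^2$. We have $D_0^*Uv=(\Lambda^{-1}-\mathsf H)w_0$ and $D_i^*Uv=-(\Lambda^{-1}+\mathsf H)w_i$. Hence
\begin{equation}\label{ident}
\begin{split}
\langle P_1v,Uv\rangle={}&(A^{0b}w_b,\Lambda^{-1}w_0)-(A^{ib}w_b,\Lambda^{-1}w_i)\\
&-(A^{ab}w_b,\mathsf Hw_a)+(\mu v,Uv).
\end{split}
\end{equation}
By the symmetry of $A^{ab}$, the third term equals $\frac12([\mathsf H,A^{ab}]w_b,w_a)$. We apply Lemma \ref{comm} with $d=1$ for each $x$ and integrate over $x$. This bounds the third term by $C\delta\|v\|_\W^2$, and the fourth term obeys the same bound.

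In the first two terms we commute one factor $\Lambda^{-1/2}$ through $A^{ab}$. By the same lemma the error is at most $C\delta\|v\|_\W^2$. The mixed terms then cancel, and $(A^{00}z_0,z_0)-(A^{ij}z_j,z_i)$ remains. For small $\delta$, (\ref{pos}) gives
\begin{equation}\label{coer}
\langle P_1v,Uv\rangle\ge\tfrac\theta2\|v\|_\W^2\qquad(v\in H^1).
\end{equation}

\emph{Step 3: existence.} Let $\W_N\subset\W$ be the closed subspace of functions with spectrum in $|\tau|\le N$. On it the norms of $\W$ and $H^1$ are equivalent, and $U\W_N=\W_N$. By (\ref{coer}) and the Lax--Milgram theorem there is $v_N\in\W_N$ with
\begin{equation}\label{gal}
\langle P_1v_N,\phi\rangle=\langle f,\phi\rangle\quad(\phi\in\W_N),\qquad\|v_N\|_\W\le\tfrac2\theta\|f\|_{\W'} .
\end{equation}
The operator $P_1:\W\to H^{-2}$ is bounded, and $\bigcup_N\W_N\cap H^2$ is dense in $H^2$. Any weak limit point $v$ of $(v_N)$ therefore solves $P_1v=f$, with the same bound.

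\emph{Step 4: uniqueness.} Let $v\in\W$ and $P_1v=0$. Then $\Pi_Nv\in H^1$ and
\begin{equation}\label{fried}
P_1\Pi_Nv=D_a[A^{ab},\Pi_N]D_bv+[\mu,\Pi_N]v .
\end{equation}
By Lemma \ref{comm} the right side has norm at most $C\delta\|v\|_\W$ in $\W'$. So (\ref{coer}) gives $\frac\theta2\|\Pi_Nv\|_\W\le C\delta\|v\|_\W$. Letting $N\to\infty$ we find $v=0$ if $\delta$ is small. This proves (a).

\emph{Step 5: support in time.} We return to the unscaled operator. Let $u_\lambda=e^{\lambda t}P_\lambda^{-1}e^{-\lambda t}f$. For $0<\eta\le1$ the function
\[
v=e^{-\lambda t}(1+e^{\eta t})^{-1}(u_\lambda-u_{\lambda+\eta})
\]
lies in $\W$. With $\sigma=\eta e^{\eta t}/(1+e^{\eta t})$, and now $D_0=\lambda+\partial_t$, it satisfies
\[
P_\lambda v=-\sigma A^{0b}D_bv-D_a(A^{a0}\sigma v)-\sigma^2A^{00}v .
\]
Since $\|\sigma\|_{C^1}\le2\eta$, part (a) gives $\|v\|_\W\le C\lambda\eta\|v\|_\W$. Thus $u_\lambda=u_{\lambda+\eta}$ whenever $C\lambda\eta<1$, and $u_\lambda$ is independent of $\lambda$.

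Suppose that $f$ vanishes for $t<t_0$, and let $t_1<t_0$. As $\lambda\to\infty$, the function $e^{-\lambda(t-t_1)}$ tends to zero with all its derivatives near $\supp f$. Hence
\[
\|Gf\|_{L^2(\{t<t_1\})}\le\|e^{-\lambda(t-t_1)}Gf\|_\W\le\tfrac2\theta\|e^{-\lambda(t-t_1)}f\|_{\W'}\to0 .
\]
The identity $GPu=u$ follows from uniqueness in (a). This proves (b).

\emph{Step 6: the Lipschitz case.} By (b) we may take $\lambda$ so large that, after scaling, $\|\partial_tA^{ab}\|_\infty$ is also small. Take $\phi=(1+\partial_t)v_N$ in (\ref{gal}), and define $w_a$ from $v_N$ as in Step 2. The computation leading to (\ref{ident}) gives
\[
\langle f,\phi\rangle=(A^{00}w_0,w_0)-(A^{ij}w_j,w_i)+\tfrac12((\partial_tA^{ab})w_b,w_a)+(\mu v_N,w_0)\ge\tfrac\theta2\|v_N\|_{H^1}^2 .
\]
The left side is at most $\|\Lambda^{1/2}f\|_{\W'}\|v_N\|_{H^1}$. Passing to the weak limit proves (c).
\end{proof}

In \cite{sv} the support is located by integrating the energy current over a past light cone. Our solutions need not have finite energy, so we use Holmgren's convexification and a polygon construction familiar from differential inclusions \cite{ac}. See \cite{jmr} for the passage from local uniqueness to sharp domains of influence with more regular coefficients.

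\begin{Theorem}\label{support}
Let $(M,g)$ be globally hyperbolic, $\Omega\subset M$ open, $u\in\W_{loc}(\Omega)$ and $p\in S=\supp u$. Suppose that all past directed causal curves in $S$ starting at $p$ lie in one compact subset of $\Omega$. Then $p\in J^+(\supp Pu)$.
\end{Theorem}

\begin{proof}
\emph{Step 1. If $q\in S\setminus\supp Pu$, $\psi$ is smooth and $d\psi(q)\in\Gamma_q$, then $\psi|_S$ has no local minimum at $q$.}

Suppose that it has one. Since $X\psi(q)>0$, the set $\{\psi\ge\psi(q)\}$ has the form $\{t\ge\phi(x)\}$ in a small adapted chart centred at $q$. Replace $t$ by $t-\phi(x)+|x|^2$. The new chart is good, and $S\subset\{t\ge|x|^2\}$ near $q$.

Let $\chi$ be a cut-off with small support, equal to $1$ near $q$. By (\ref{cut}), $P(\chi u)=[P,\chi]u$ lies in $\W'_c$. Its support is a compact subset of $\{t\ge|x|^2\}\setminus\{0\}$, so it lies in $\{t\ge\epsilon\}$ for some $\epsilon>0$. By Theorem \ref{local}(b), $\chi u=GP(\chi u)$ vanishes for $t<\epsilon$. This contradicts $q\in S$.

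\emph{Step 2. Each $q\in S\setminus\supp Pu$ is the starting point of a non-constant past directed causal curve in $S$.}

In a good chart at $q$ choose a ball $B$ about $q$, of radius $2\ell$, on which (C4) holds and whose closure lies in $\Omega\setminus\supp Pu$. Let $z\in S$ be the centre of a closed ball $B'\subset B$. Let $\mathcal K$ be the closed convex hull of $\bigcup_{y\in B'}\Cone_y$, and let $\pi$ be the nearest point projection onto $z-\mathcal K$. For $L>0$ let $y_L$ minimise $t(y)+L|y-\pi y|^2$ on $S\cap B'$.

The point $y_L$ also minimises the smooth function $\psi(y)=t(y)+L|y-\pi y_L|^2$ on $S\cap B'$. The projection inequality gives $(y_L-\pi y_L)\cdot v\ge0$ for $v\in\mathcal K$. So $d\psi(y_L)\in\Gamma$ by (C3), and Step 1 forces $y_L\in\partial B'$. Comparison with $y=z$ shows that $L|y_L-\pi y_L|^2$ is bounded. Letting $L\to\infty$ along a subsequence, we obtain
\[
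z'\in S\cap\partial B'\quad\text{with}\quad z-z'\in\mathcal K .
\]

Starting at $q$, repeat this $m$ times with balls of radius $\ell/m$. We get a polygon of length $\ell$ with vertices in $S$. The inequality $|v|\le\kappa\,dt(v)$ passes to convex hulls, so $t$ decreases by at least $\ell/\kappa$ along it. Parametrised by arc length, a subsequence of these polygons converges uniformly to a non-constant curve in $S$.

If a constant covector $\xi$ lies in $\Gamma$ along a compact arc of this curve, it lies in $\Gamma$ on a neighbourhood of the arc. For large $m$ it is then non-negative on all the cones $\mathcal K$ used there. By (C1) the limit is past directed causal.

\emph{Step 3.} The endpoints of the past directed causal curves in $S$ starting at $p$ form a compact set, by the hypothesis, (C1) and the length bound in (C2). Let $q$ minimise $\T$ on this set. By Step 2 and (\ref{steep}), $q\in\supp Pu$.
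\end{proof}

\begin{Theorem}\label{gh}
A globally hyperbolic spacetime whose metric is Zygmund along $X$ satisfies generalised hyperbolicity.
\end{Theorem}

\begin{proof}
By (C2), Theorem \ref{support} applies with $\Omega=M$ to any advanced weak solution. This gives the support property and, taking $f=0$, uniqueness. It remains to construct a solution that depends continuously on $f$.

For $p\in M$ take a good chart, and a ball $B_r$ on which (C4) holds and the extended coefficients agree with the original ones. Let $G_p$ be the operator of Theorem \ref{local}, and put $\mathcal O_p=B_\epsilon$ with $(1+2\kappa)\epsilon<r$. If $\supp f\subset\mathcal O_p$, then $G_pf$ vanishes for $t<-\epsilon$. A past directed causal curve in $B_r\cap\supp G_pf$ starting in $\mathcal O_p$ therefore has Euclidean length at most $2\kappa\epsilon$. Theorem \ref{support} with $\Omega=B_r$ gives
\begin{equation}\label{locsupp}
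\mathcal O_p\cap\supp G_pf\subset J^+(\supp f).
\end{equation}

Choose a partition of unity $(\psi_\alpha)$ and functions $\chi_\alpha\in D(\mathcal O_{p_\alpha})$ with locally finite supports, such that $\chi_\alpha=1$ near $\supp\psi_\alpha$. Define
\[
Q=\sum_\alpha\chi_\alpha G_{p_\alpha}\psi_\alpha,\qquad R=-\sum_\alpha[P,\chi_\alpha]G_{p_\alpha}\psi_\alpha .
\]
The maps $Q:\W'_c\to\W_c$ and $R:\W'_c\to\W'_c$ are continuous, and $PQ=1-R$. By (\ref{locsupp}), $\supp Qf\subset J^+(\supp f)$. Moreover each $q\in\supp Rf$ lies in $J^+(q')\cap\supp d\chi_\alpha$ for some $\alpha$ and some $q'\in\supp f\cap\supp\psi_\alpha$. By (\ref{steep}),
\[
\T(q)\ge\T(q')+\epsilon_\alpha,\qquad\epsilon_\alpha=\mathrm{dist}_h(\supp\psi_\alpha,\supp d\chi_\alpha)>0 .
\]

Fix a compact set $K$ and a number $T$, and let $\supp f\subset K$. A point of $\supp R^kf$ with $\T\le T$ ends a chain of $k$ such steps inside the compact set $J^+(K)\cap\{\T\le T\}$. Only finitely many $\alpha$ can occur in these chains, so $k$ is bounded in terms of $K$ and $T$. For larger $k$, both $R^kf$ and $QR^kf$ vanish on $\{\T<T\}$. The series
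\begin{equation}\label{series}
E^+f=\sum_{k\ge0}QR^kf
\end{equation}
is thus locally finite, uniformly for $f$ supported in $K$. It defines a continuous map $\W'_c\to\W_{loc}$ with $PE^+f=f$ and $\supp E^+f\subset J^+(\supp f)$. Replacing $(X,\T)$ by $(-X,-\T)$ gives the retarded case.
\end{proof}

\section{Green operators in the non-smooth setting}

We can now define the Green operators and state the main result.

\begin{Definition}
An \emph{advanced weak Green operator} is a continuous linear map $E^+:\W'_c\to\W_{loc}$ such that
\begin{itemize}
\item $PE^+f=f$ for all $f\in\W'_c$,
\item $E^+Pu=u$ for all $u\in\V_c$, and in particular for all $u\in D(M)$,
\item $\supp E^+f\subset J^+(\supp f)$ for all $f\in\W'_c$.
\end{itemize}
For a \emph{retarded weak Green operator} $E^-$ we replace $J^+$ by $J^-$.
\end{Definition}

\begin{Theorem}\label{main}
Let $(M,g)$ be globally hyperbolic, let $g$ be Zygmund along $X$, and let $V\in L^\infty_{loc}(M)$.
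\begin{enumerate}
\item[(a)] There are unique weak Green operators $E^\pm$. They map $H^{-1/2}_c$ continuously to $H^{1/2}_{loc}$.
\item[(b)] If $g$ is locally Zygmund in all variables and $f\in H^{-1/2}_c$, then $E^\pm f$ is the only solution of $Pu=f$ in $H^{1/2}_{loc}$ supported in $J^\pm(\supp f)$. In particular it does not depend on the future directed timelike field $X$.
\item[(c)] If $g$ is Lipschitz along $X$, then $E^\pm$ map $L^2_c$ continuously to $H^1_{loc}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We treat $E^+$.

(a) The operator (\ref{series}) has the first and third properties. Any $u\in\V_c$ is an advanced weak solution with source $Pu$, so the second follows from uniqueness in Theorem \ref{gh}. Every advanced weak Green operator produces advanced weak solutions, so there is only one. The mapping property follows from (\ref{emb}).

(b) Now $A^{ab}$ multiplies $H^{\pm1/2}_{loc}(M)$, so $P$ is defined on $H^{1/2}_{loc}$. It suffices to show that $u\in H^{1/2}_{loc}$ and $Pu\in H^{-1/2}_{loc}$ imply $u\in\W_{loc}$.

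In a good chart put $v=e^{-\lambda_0t}\chi u$, where $\chi$ is a cut-off with small support. By (\ref{cut}), $P_{\lambda_0}v\in H^{-1/2}$. Let $\Pi_N$ be the cut-off (\ref{Pi}) in all $1+n$ variables, so that $\Pi_Nv\in\W$. Commuting as in (\ref{fried}) and using Lemma \ref{comm} with $d=1+n$, we see that $P_{\lambda_0}\Pi_Nv$ is bounded in $H^{-1/2}\subset\W'$. By Theorem \ref{local}(a), $\Pi_Nv$ is bounded in $\W$. Hence $v\in\W$.

(c) Now $A^{ab}$ multiplies $Y^1_{loc}$, so (\ref{cut}) maps $H^1_{loc}$ to $\F_{loc}$. By Theorem \ref{local}(c), $R$ preserves $\F_c$ and $Q$ maps $\F_c$ to $H^1_c$, both continuously. The claim follows from (\ref{series}) and $L^2_c\subset\F_c$.
\end{proof}

\begin{rem}
Consider the metrics $\gamma\,dt^2-\gamma_{ij}dx^idx^j$ of \cite{sv} on $[0,T]\times\Sigma$, with $\Sigma$ compact, $\gamma=\det\gamma_{ij}$ and $\gamma^{ij}\in C^1([0,T];L^\infty(\Sigma))$ uniformly positive. Extend them to $\R\times\Sigma$ so that they are static outside $[0,T]$. The speed of light is bounded, so (\ref{steep}) holds with $\T$ a multiple of $t$. Part (c) then gives causally supported Green operators from $L^2((0,T)\times\Sigma)$ to $H^1((0,T)\times\Sigma)$. The $C^{1,1}$ hypothesis of \cite{sv} can therefore be dropped, as was suggested there.
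\end{rem}

The two Green operators are adjoint to each other.

\begin{Theorem}\label{adj}
For $f,f'\in\W'_c$ we have $\langle f',E^+f\rangle=\langle f,E^-f'\rangle$.
\end{Theorem}

The integral of $A^{ab}\partial_au\,\partial_bv$ is not defined for general $u,v\in\W$, so the integration by parts needs a lemma.

\begin{Lemma}\label{green}
If $u\in\V_c$, $v\in\W_{loc}$ and $Pv\in\W'_{loc}$, then $\langle Pu,v\rangle=\langle Pv,u\rangle$.
\end{Lemma}

\begin{proof}
By (\ref{cut}) and a partition of unity we may assume that $u,v\in\V_c$ are supported in a small ball of a good chart, and work on $\R^{1+n}$. The operator $P:\Lambda^{-1}\W\to\W'$ is bounded. The identity $\langle P\phi,v\rangle=\langle Pv,\phi\rangle$ holds for test functions $\phi$. By density it holds for $\phi\in\Lambda^{-1}\W$, and so for $\phi=\Pi_Nu$.

Now $\Pi_Nu\to u$ in $\W$, so $P\Pi_Nu\to Pu$ as distributions. By Lemma \ref{comm} the sequence $P\Pi_Nu$ is bounded in $\W'$, so it converges weakly there. We may therefore pass to the limit on both sides.
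\end{proof}

\begin{proof}[Proof of Theorem \ref{adj}]
Let $u=E^+f$ and $v=E^-f'$. The set $\supp u\cap\supp v$ is compact by (C2). Take $\chi\in D(M)$ equal to $1$ near it. Then $(1-\chi)u$ vanishes near $\supp v$, and Lemma \ref{green} gives
\[
\langle f,v\rangle=\langle P(\chi u),v\rangle=\langle f',\chi u\rangle=\langle f',u\rangle.\qedhere
\]
\end{proof}

The usual argument \cite{bar,hssv} now gives the symplectic space used for quantisation. Let $E=E^+-E^-$. Let $\mathcal N$ be the space of solutions $u\in\W_{loc}$ of $Pu=0$ that are supported in $J^+(K)\cup J^-(K)$ for some compact $K$.

\begin{Theorem}
The sequence
\[
0\to\V_c\xrightarrow{\ P\ }\W'_c\xrightarrow{\ E\ }\mathcal N\to0
\]
is exact. The form $\langle f,Ef'\rangle$ induces a non-degenerate antisymmetric form on $\W'_c/P\V_c$. It vanishes when no causal curve joins $\supp f$ and $\supp f'$.
\end{Theorem}

\begin{proof}
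Since $E^\pm Pu=u$ on $\V_c$, the map $P$ is injective and $EP=0$. If $Ef=0$, then $u=E^+f=E^-f$ has compact support and $f=Pu$.

Given $u\in\mathcal N$, take a smooth function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Then $f=P(\chi(\T)u)$ lies in $\W'_c$, by (\ref{cut}) and (C2). Uniqueness gives $E^+f=\chi(\T)u$ and $E^-f=(\chi(\T)-1)u$, so $Ef=u$.

Antisymmetry follows from Theorem \ref{adj}, non-degeneracy from $\ker E=P\V_c$, and the last claim from the support property.
\end{proof}

\section{Galerkin type approximation of $E^+$}

By (\ref{series}), between any two compact sets $E^+$ is a finite sum of products of cut-offs, commutators (\ref{cut}) and local operators $G$. We now give a formula for the kernel of $G$. It requires only the inversion of constant matrices and, unlike the formula in \cite{sv}, involves no choice of subsequence.

Fix $\lambda\ge\lambda_0$ and let $U_\lambda=(\lambda+\partial_t)(\lambda^2-\partial_t^2)^{-1/2}$. Undoing the scaling in (\ref{coer}) gives $\langle P_\lambda v,U_\lambda v\rangle\ge\frac\theta2\|v\|_\W^2$ for $v\in H^1$. Let $w_1,w_2,\dots$ be linearly independent test functions whose span is dense in $H^2(\R^{1+n})$. The matrix with entries $\langle P_\lambda w_k,U_\lambda w_j\rangle$, $j,k\le m$, then has an inverse $F_m^{kj}$. For $f\in\W'_c$ put
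\[
v_m=\sum_{j,k\le m}F_m^{kj}\langle e^{-\lambda t}f,U_\lambda w_j\rangle\,w_k .
\]
By construction $\langle P_\lambda v_m-e^{-\lambda t}f,U_\lambda w_j\rangle=0$ for $j\le m$, so $\|v_m\|_\W\le\frac2\theta\|e^{-\lambda t}f\|_{\W'}$. The span of the $U_\lambda w_j$ is dense in $H^2$, so every weak limit point solves $P_\lambda v=e^{-\lambda t}f$. By uniqueness, the whole sequence converges weakly in $\W$ to $e^{-\lambda t}Gf$. In this sense the kernel of $G$ is
\[
G(t,x;s,y)=\lim_{m\to\infty}\sum_{j,k\le m}F_m^{kj}\,e^{\lambda(t-s)}\,w_k(t,x)\,(U_\lambda w_j)(s,y).
\]

\section{Sharpness of the regularity condition}

In this section $V=0$. All the spacetimes below have a compact Cauchy surface and a bounded speed of light, so (\ref{steep}) holds with $\T$ a multiple of $t$. Products with flat tori give examples in higher dimensions.

\begin{Theorem}\label{sharp}\leavevmode
\begin{enumerate}
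\item[(a)] There are a metric on $\R\times S^1$, Zygmund in all variables, and a source $f\in D(M)$ such that $E^+f\notin H^s_{loc}$ for every $s>1/2$.
\item[(b)] For each $\epsilon>0$ there is a continuous metric on $\R\times S^1$ whose second differences with step $h$ are $O\big(|h|(\log\log|h|^{-1})^{1+\epsilon}\big)$, and for which $Pu=0$ has a non-zero solution in $\W_c\cap C^0\cap W^{1,1}$. For this metric no weak Green operator exists.
\item[(c)] Let $\omega$ be a modulus of continuity such that $\omega(h)/h$ increases to infinity as $h\downarrow0$. There is a metric on $\R\times S^1\times S^1$ with modulus of continuity $O(\omega)$ that has no advanced Green operator continuous from $H^{-1/2}_c$ to $H^{1/2}_{loc}$.
\end{enumerate}
\end{Theorem}

Part (a) shows that the finite energy solutions of \cite{sv} cannot be used for Zygmund metrics. Its mechanism is the loss of regularity along log-Lipschitz flows \cite{bc}. Part (c) is essentially the known resonance construction of \cite{cdgs,cc}, which we restate for Green operators.

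\begin{proof}
For (a) and (b) we take $S^1=\R/2\pi\mathbb Z$ and
\[
g=dt^2-\big(dx-(b-1)dt\big)^2,\qquad X=\partial_t-\partial_x,
\]
where $|b(t,x)|\le1/2$. Then $g(X,X)=1-b^2$ and $|g|=1$. For $u\in W^{1,1}_{loc}$ a direct computation gives
\begin{equation}\label{fact}
Pu=\partial_t(Lu)+\partial_x\big((b-2)Lu\big),\qquad L=\partial_t+b\,\partial_x .
\end{equation}
If also $u\in\W_{loc}$ and $b\in C^{0,3/4}$, mollifying $u$ shows that this agrees with the definition of $P$ in Section 2.

(a) Let $b_0$ be smooth away from $0$, supported in $|x|<1$, equal to $x\log|x|$ near $0$, and bounded by $1/4$. It is a Zygmund function. Its flow near $0$ is $\Psi_\sigma(x)=\mathrm{sgn}(x)|x|^{e^\sigma}$. Put $b=\sigma'(t)b_0(x)$, where $\sigma$ is smooth, $\sigma=0$ for $t\le0$, $0\le\sigma'\le1$ and $\sigma(t)\to\infty$ as $t\to\infty$. Define
\[
u=\chi(t)\,\phi\big(\Psi_{-\sigma(t)}(x)\big).
\]
Here $\phi$ is smooth with $\phi(x)=x$ near $0$, and $\chi$ rises smoothly from $0$ to $1$ on $[-2,-1]$. The function $u$ is smooth for $t<0$ and for $x\ne0$. Near $x=0$ and for $t>-1$ it equals $\mathrm{sgn}(x)|x|^{\alpha(t)}$, where $\alpha=e^{-\sigma}$.

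On a bounded time interval, $du$ is therefore bounded in $L^r$ along the integral curves of $X$, uniformly in the curve, for some $r\in(1,2]$. Since $L^r(\R)\subset H^{-1/2}(\R)$, we get $u\in\W_{loc}$. Also $Lu=0$ for $t>-1$. By (\ref{fact}), $f=Pu$ is a test function, and so $u=E^+f$.

If $u\in H^s_{loc}$ with $1/2<s<1$, then $u(t,\cdot)\in H^s(S^1)\subset C^{0,s-1/2}$ for almost every $t$. This is false once $\alpha(t)<s-1/2$.

(b) Put $m(y)=(\log\log y^{-1})^{1+\epsilon}$ and $\ell(y)=m(y)\log y^{-1}$. Let $b_1$ be smooth away from $0$ and equal to $x\ell(|x|)$ for $|x|\le x_0$, where $x_0$ is small. We have $|y\ell'|+|y^2\ell''|\le Cm(y)$, so $|b_1''(x)|\le Cm(|x|)/|x|$ near $0$. This bounds the second difference with small step $h>0$ by $Chm(h)$ when $|x|\ge2h$. When $|x|\le2h$ we get the same bound by subtracting the linear function $x\ell(h)$, since $y|\ell(y)-\ell(h)|\le Chm(h)$ for $0<y\le3h$.

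For $|x|\le x_0$ let $\rho(x)=\epsilon^{-1}(\log\log|x|^{-1})^{-\epsilon}$, with $\rho(0)=0$. Then $b_1\rho'=1$ for $x\ne0$. Choose a non-zero $\sigma\in D(\R)$ with $0\le\sigma<\rho(x_0)$, so small that $b=\sigma'(t)b_1(x)$ satisfies $|b|\le1/2$. The metric has the stated second differences and lies in $C^{0,3/4}$. Let $\phi$ be smooth, zero on $(-\infty,0]$ and positive elsewhere. Define
\[
u=\phi\big(\sigma(t)-\rho(x)\big)\ \text{ for }|x|\le x_0,\qquad u=0\ \text{ otherwise}.
\]
This function is non-zero, continuous, compactly supported and in $W^{1,1}$. It satisfies $Lu=0$, so $Pu=0$.

The restriction of $u$ to an integral curve of $X$ is locally the trace on $z=0$ of $\phi\big(\sigma(c-x)-\rho(\sqrt{x^2+z^2})\big)$, for a constant $c$. These functions are bounded in $H^1(\R^2)$ uniformly in $c$, because
\[
\int_0^{x_0}\rho'(y)^2\,y\,dy\le\int_0^{x_0}\frac{dy}{y\log^2y}<\infty .
\]
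Hence $u\in Y^{1/2}_c$ and $Xu\in Y^{-1/2}_c$. As $\partial_tu$ is bounded, $u\in\W_c$. A weak Green operator would give $u=E^\pm Pu=0$.

(c) Take $g=c(t)dt^2-dx^2-c(t)dy^2$, so that $P=\partial_t^2-c\,\partial_x^2-\partial_y^2$. The function $w_\epsilon(s)=\sin s\,\exp\big(\epsilon(s-\frac12\sin2s)\big)$ solves $w''+\alpha_\epsilon w=0$, where
\[
\alpha_\epsilon(s)=1-4\epsilon\sin2s-4\epsilon^2\sin^4s .
\]
For $k\ge1$ define $L_k=k2^k(1+\sum_{j<k}L_j)$. Put $\nu_0=1$, and choose increasing integers $\nu_k$ so large that
\[
\epsilon_k=L_k/\nu_k\le\min\{1/16,\ \omega(1/\nu_k),\ 1/\nu_{k-1}\}
\]
and that $\nu_k\ell_k\in2\pi\mathbb Z$ for some $\ell_k\in[2^{-k-1},2^{-k}]$. Set $c(t)=\alpha_{\epsilon_k}(\nu_k(t-2^{-k}))$ on $I_k=[2^{-k},2^{-k}+\ell_k]$, and $c=1$ elsewhere. On $I_k$ the increments of $c$ with step $h$ are at most $C\epsilon_k\min(1,\nu_kh)\le C\omega(h)$. Since $c=1$ at the endpoints of each $I_k$, it has modulus $O(\omega)$.

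Let $z_k$ solve $\ddot z+\nu_k^2cz=0$ and equal $w_{\epsilon_k}(\nu_k(t-2^{-k}))$ on $I_k$. Put $e_k=\dot z_k^2+\nu_k^2z_k^2$. On $[0,2^{-k}]$ we have $|\dot e_k|\le\nu_k|c-1|e_k\le8e_k$. Across $I_k$, $e_k$ grows by a factor of at least $\exp(2^{-k}L_k)$. After $I_k$, the logarithmic derivative of $\dot z_k^2+\nu_k^2cz_k^2$ is bounded by $2|\dot c|$, whose integral is at most $C\sum_{j<k}L_j$. Hence $e_k(1)/e_k(0)\to\infty$.

With $\chi$ as in (a), put $u_k=\chi z_k\cos\nu_kx$ and $f_k=Pu_k$. The $f_k$ are test functions supported in $-2\le t\le-1$. Expansion in Fourier series shows that $u_k$ is the only $L^2_{loc}$ solution with source $f_k$ that vanishes in the far past. For a fixed non-zero $\zeta\in D((1,2))$ and large $k$,
\[
\|f_k\|^2_{H^{-1/2}}\le C\nu_k^{-1}e_k(0),\qquad\|\zeta(t)u_k\|^2_{H^{1/2}}\ge C^{-1}\nu_k^{-1}e_k(1).
\]
This excludes continuity.
\end{proof}

\begin{rem}
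It is asked in \cite{cdfm,cdf} whether, for $\partial_t^2-\partial_i(a^{ij}\partial_j)$ with Zygmund coefficients, the estimate without loss holds in $H^s\times H^{s-1}$ for exponents other than $s=1/2$. The flow in (a) shows that it can fail for all $1/2<s\le1$, on every interval $[0,T]$.

On $\R^{1+1}$ let $p=x-t$ and $a=1+2b_0(p)$. Take $\psi\in D((-T/2,T/2))$ with $\psi(0)=1$. For large $k$ let $u_k=\psi(\log\log p^{-1}-t-k)$ for $0<p<1$, and $u_k=0$ elsewhere. This function is smooth, and
\[
\partial_t^2u_k-\partial_x(a\partial_xu_k)=\psi''(\log\log p^{-1}-t-k),
\]
which is bounded in $L^2(\R)$ uniformly in $k$ and $t\in[0,T]$.

Write $\delta_k(t)=\exp(-e^{k+t})$. At $t=0$ we have $|u_k|+|p\,\partial_xu_k|\le C$, with support in $p\ge\delta_k(T/2)$, and $(\partial_t+\partial_x)u_k$ is bounded. A dyadic decomposition in $p$ therefore bounds the data in $H^s\times H^{s-1}$ by $C\delta_k(T/2)^{1/2-s}$. At $t=T$ the function equals $0$ at $p=0$ and $1$ at $p=\delta_k(T)$. So $\|u_k(T)\|_{H^s}\ge C^{-1}\delta_k(T)^{1/2-s}$, and the ratio of the two norms tends to infinity.
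\end{rem}

\begin{rem}
For moduli between the Zygmund one and that of Theorem \ref{sharp}(b), Green operators with a small loss of derivatives may still exist. We do not settle this here.
\end{rem}

\end{document}
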